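\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\lO}{\mathcal{O}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\begin{document}
\title{Lorentz Invariance of Stable Vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Lorentz symmetry cannot be broken spontaneously in a stable vacuum of a local quantum field theory with a stress tensor in $d\geq3$ space-time dimensions. By a stable vacuum we mean a translation invariant state whose mean stress tensor is a multiple of the metric and whose energy density cannot be lowered by boosts and weak periodic operations. We make one assumption on short distances: the frame dependent part of the commutator function of the stress tensor is $o(|x|^{-d-2})$. In particular there are no stable framids with this behaviour. Under the same assumptions, crystalline vacua are excluded as well.
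\end{abstract}

\section{Introduction}
In Wightman's formulation of quantum field theory \cite{sw} the Lorentz invariance of the vacuum is a postulate of its own, in addition to the covariance of the fields. Internal symmetries of the fields are often broken by the vacuum, and it has been proposed many times that the same may happen to the Lorentz group, see for instance \cite{bj,ks,ho}. Perturbative proofs of invariance \cite{be} leave this possibility open.

The question was put in a sharp form by Nicolis, Penco, Piazza and Rattazzi \cite{nppr}. Ordinary matter breaks boosts, and this is visible in its mean stress tensor. The simplest entry in their classification of boost breaking phases is of a different kind. It is a translation invariant state, called a \emph{framid}, which singles out a frame although its mean stress tensor is that of empty space. Framids have an effective field theory, which after coupling to gravity becomes Einstein-aether theory, and the classical stability analysis of \cite{cdgt} leaves one such model, the sigma model, standing. No framid is known, however, and \cite{nppr} asks for the reason. The recent review \cite{enp} regards framids as hardly realizable, but not rigorously excluded.

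The general results available so far stop short of the invariance of the state. The Goldstone theorems for boosts \cite{an,kmpr} describe the gapless excitations which a breakdown would produce. Kuckert \cite{ku} derived the spectrum condition for pure states which are passive, in the sense of \cite{pw}, for all inertial observers. Locality and the spectrum condition force the energy-momentum spectrum to have a Lorentz invariant boundary \cite{bb}. They also force each Wightman function to be a finite sum of Lorentz covariants \cite{bv,beg}. Both conclusions are compatible with a vector field having a nonzero expectation value.

Here we prove that a translation invariant state is Lorentz invariant if it is passive for all inertial observers, its mean stress tensor is a multiple of the metric, and the frame dependent part of the commutator function of the stress tensor is $o(|x|^{-d-2})$ at short distances (Theorem \ref{main}). Passivity is needed only to second order. It follows from the spectrum condition, and also from minimality of the energy density. The short distance condition is what an operator product expansion around a unitary fixed point predicts in three and four dimensions. No Lagrangian, particle interpretation or cluster property is used.

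In section 2 we expand the commutator function into weights of a boost. The term of highest weight inherits positivity, and a sum rule shows that it vanishes. Section 3 contains a large distance estimate for invariant commutator functions, which holds even if the stress tensor creates massless particles. In section 4 we introduce the quantum fields and the conditions on states. We then combine the two results to pass from the stress tensor to all correlation functions, and draw the consequences for framids and crystals.

\section{Spectral tensors and boosts}
Throughout, $d\geq3$. Points of Minkowski space are written $x=(t,\bx)$, the metric $\eta$ has signature $(+,-,\ldots,-)$, and $|p|$ is the Euclidean norm. By $V_\pm$ we denote the closed forward and backward light cones \emph{with the origin removed}. The proper orthochronous Lorentz group is $\Lo$, and $B(s)$ is the boost of rapidity $s$ in the direction $x^1$. We put $\hat f(p)=\int f(x)e^{ip\cdot x}dx$. The letter $c$ stands for constants which may change from line to line.

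Let $S$ be the space of complex symmetric tensors $F^{\mu\nu}$. For a hermitian form $M$ on $S$ we write $M[F]=M(F,F)$.

\begin{defi}
A {\rm spectral tensor} is a measure $\sigma$ of tempered total variation, concentrated on $V_+\cup V_-$ and with values in the hermitian forms on $S$, whose {\rm kernel}
\[
C(x)=\int e^{-ip\cdot x}\,d\sigma(p)
\]
vanishes at spacelike $x$. It is {\rm positive} if $\sigma\geq0$ on $V_+$ and $\sigma\leq0$ on $V_-$.
\end{defi}

Spectral tensors form a real vector space. The group $\Lo$ acts on it by
\[
\sigma^\Lambda(\Delta)[F]=\sigma(\Lambda\Delta)[\Lambda F],\qquad C^\Lambda(x)[F]=C(\Lambda x)[\Lambda F],
\]
and this action preserves positivity. A kernel is supported in the closed light cone, so it can be integrated against any smooth function whose support is bounded in time.

The first lemma is a case of the finite covariance theorem of \cite{bv,beg}. We include a proof of the version we need.

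\begin{lemma}\label{finite}
For every spectral tensor $\sigma$ there are spectral tensors $\sigma_{-n},\ldots,\sigma_n$ with
\begin{equation}\label{laurent}
\sigma^{B(s)}=\sum_{|k|\leq n}e^{ks}\sigma_k\qquad\text{for all }s\in\R.
\end{equation}
For $k\neq0$, $\sigma_k$ is a finite real linear combination of differences $\sigma^{B(s)}-\sigma$.
\end{lemma}
\begin{proof}
Let $\tau$ be one component of $\sigma$ and put $E_\pm(x)=\int_{V_\pm}e^{-ip\cdot x}d\tau$. Then $E_+=-E_-$ at spacelike points. Choose $N$ with $\int(1+|p|)^{-N}d|\tau|<\infty$. For a test function $f$ with compact support in the wedge $W=\{x^1>|t|\}$ consider
\[
G_\pm(\zeta)=\int_{V_\pm}d\tau(p)\int f(x)\,e^{-ip\cdot B(\zeta)x}\,dx,\qquad\zeta=s+iu .
\]
We have $\operatorname{Im}B(\zeta)x=\sin u\;B(s)(x^1,t,0,\ldots,0)$, and $(x^1,t,0,\ldots,0)\in V_+$ for $x\in W$. Hence the exponential has modulus at most one if $p\in V_+$ and $-\pi\leq u\leq0$, and also if $p\in V_-$ and $0\leq u\leq\pi$. As $B(iu)$ is unitary, $|B(-\zeta)p|\geq e^{-|s|}|p|$. Integration by parts therefore bounds the inner integral by $c\,e^{N|s|}(1+|p|)^{-N}$. So each $G_\pm$ is continuous on its strip, analytic in the interior and bounded by $c\,e^{N|s|}$.

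For $x\in W$ the points $B(s)x$ and $B(s+i\pi)x=B(s-i\pi)x$ are real and spacelike. Thus
\[
G_+(s)=-G_-(s),\qquad G_+(s-i\pi)=-G_-(s+i\pi).
\]
By Morera's theorem $G_+$ and $-G_-$ are restrictions of one entire function of period $2\pi i$. The growth bound makes it a Laurent polynomial in $e^\zeta$ of degree at most $N$.

Let $K=x^1\partial_0+t\partial_1$. We have shown that $\prod_{|k|\leq N}(K-k)E_\pm$ vanishes in $W$. A tempered distribution whose Fourier transform is supported in the closed forward or backward cone, and which vanishes on a nonempty open set, is zero \cite[Chapter 2]{sw}. So these differential equations hold everywhere, and $E_\pm(B(s)x)$ is a Laurent polynomial in $e^s$. The same is true of the matrix by which $B(s)$ acts on $S$. This gives (\ref{laurent}), at first with distributions $\sigma_k$.

Finally choose $2n+1$ distinct numbers $s_j$. By Vandermonde's determinant there are, for given $k$, real $c_j$ with $\sum_jc_je^{ls_j}=\delta_{lk}$ for $|l|\leq n$. Then $\sigma_k=\sum_jc_j\sigma^{B(s_j)}$ is a spectral tensor, and $\sum_jc_j=0$ if $k\neq0$.
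\end{proof}

To remove the terms with $k\neq0$ we compare the behaviour at short distances with the lowest moments.

\begin{defi}
A spectral tensor is {\rm soft} if $\lambda^{d+2}C(\lambda x)\to0$ in $\mathcal{D}'(\R^d)$ as $\lambda\downarrow0$. It obeys the {\rm sum rule} if
\begin{equation}\label{sr}
\int g'(t)\,q(\bx)\,C_{00,00}(x)\,dx=0
\end{equation}
for all even $g\in C_c^\infty(\R)$ and all polynomials $q$ of degree at most three.
\end{defi}

Softness is a Lorentz invariant property. The next argument is in the tradition of Weinberg's spectral sum rules \cite{we} and of the positivity of Schwinger terms \cite{bd}.

\begin{lemma}\label{rigid}
Let $\sigma$ be positive and soft, and let every $\sigma^\Lambda$ obey the sum rule. Then $\sigma=0$.
\end{lemma}
\begin{proof}
Choose an even $g\in C_c^\infty(\R)$ with $\hat g\geq0$ and $\hat g(0)=1$, and set
\[
m_\lambda(\bk)=\int\lambda^{-1}g(t/\lambda)\,e^{-i\bk\bx}\;i\partial_0C_{00,00}(x)\,dx .
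\]
Write $e^{-iz}$ as its Taylor polynomial of degree three plus $z^4r(z)$, with $r$ entire. We integrate by parts in $t$, drop the Taylor polynomial by (\ref{sr}) and replace $x$ by $\lambda x$. The result is
\[
m_\lambda(\bk)=-i\int g'(t)\,(\bk\bx)^4\,r(\lambda\bk\bx)\;\lambda^{d+2}C_{00,00}(\lambda x)\,dx .
\]
The support of $C$ allows us to insert a fixed cutoff in $\bx$. For $\lambda\leq1$ and $\bk$ in a compact set the test functions then form a bounded subset of $\mathcal{D}(\R^d)$. A convergent sequence of distributions converges uniformly on such sets. Hence $m_\lambda\to0$ locally uniformly.

On the other hand, for $0\leq\varphi\in C_c^\infty(\R^{d-1})$,
\[
\int\varphi(\bk)\,m_\lambda(\bk)\,d\bk=(2\pi)^{d-1}\int\varphi(\bp)\,\hat g(\lambda p^0)\,p^0\,d\sigma_{00,00}(p).
\]
The measure $p^0\sigma_{00,00}$ is nonnegative, so by Fatou's lemma it vanishes. Since $p^0\neq0$ on $V_\pm$, we get $\sigma[e_0\otimes e_0]=0$.

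The same argument applies to each $\sigma^\Lambda$. Thus $\sigma[v\otimes v]=0$ for all timelike $v$. These tensors span $S$, and $\sigma$ is semidefinite on $V_+$ and on $V_-$. Therefore $\sigma=0$.
\end{proof}

\begin{thm}\label{t1}
A positive spectral tensor $\sigma$ is Lorentz invariant under either of the following conditions:
\begin{enumerate}
\item for every $\Lambda\in\Lo$, $\sigma^\Lambda$ obeys the sum rule and $\sigma^\Lambda-\sigma$ is soft;
\item $\sup_\Lambda\|\sigma^\Lambda(\Delta)\|<\infty$ for every bounded Borel set $\Delta$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (a). Suppose that some $\sigma_k$ with $k>0$ in (\ref{laurent}) is nonzero, and take the largest such $k$. On every bounded Borel set
\[
\sigma_k=\lim_{s\to\infty}e^{-ks}\sigma^{B(s)},
\]
so $\sigma_k$ is positive. By Lemma \ref{finite} it is soft, and all its Lorentz transforms obey the sum rule. Lemma \ref{rigid} gives $\sigma_k=0$, a contradiction. Negative $k$ are excluded by letting $s\to-\infty$. Under (b) the same conclusion is immediate, because a bounded Laurent polynomial in $e^s$ is constant.

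So $\sigma$ is invariant under $B(s)$. Both conditions pass from $\sigma$ to $\sigma^\Lambda$. Hence $\sigma$ is invariant under all conjugates of $B(s)$, and these generate $\Lo$.
\end{proof}

\section{Invariant spectral tensors at large distances}
We call $\sigma$ \emph{conserved} if its contraction with $p$ in any index vanishes. For $p\in V_+$ the matrix $\pi_{\mu\nu}=p_\mu p_\nu-p^2\eta_{\mu\nu}$ is positive semidefinite, and we put
\[
Q(p,F)=\pi_{\mu\alpha}\pi_{\nu\beta}\,\overline{F^{\mu\nu}}F^{\alpha\beta}.
\]
For lightlike $p$ this equals $|p_\mu p_\nu F^{\mu\nu}|^2$. Let $d\Omega_m=d\bp/2p^0$ be the invariant measure on the shell of mass $m\geq0$. The following lemma is the part of the K\"all\'en-Lehmann representation that we need. Its massless case is related to the argument of Weinberg and Witten \cite{ww}.

\begin{lemma}\label{kl}
Let $\sigma$ be positive, conserved and Lorentz invariant. There is a measure $\rho\geq0$ on $[0,\infty)$, with $\rho([0,m])$ finite and polynomially bounded, such that for every measurable $F:V_+\to S$
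\[
\int_{V_+}d\sigma(p)[F(p)]\leq c\int d\rho(m)\int Q(p,F(p))\,d\Omega_m(p).
\]
\end{lemma}
\begin{proof}
On $V_+$ write $d\sigma=M(p)\,d\tau_0$ with a scalar measure $\tau_0\geq0$ and forms $M(p)\geq0$. By conservation, for almost every $p$ the kernel of $M(p)$ contains all symmetrized products $p\vee w$.

We claim that $M(p)$ is almost everywhere invariant under the generators $b\wedge b'$ with $b,b'\in p^\perp$. Here $(b\wedge b')w=(b'\cdot w)b-(b\cdot w)b'$. Invariance of $\sigma$ means that $(Xp)^\mu\,\partial\sigma/\partial p^\mu+X.\sigma=0$ for every generator $X$, where $X.\sigma$ denotes the action on the tensor indices. These equations may be multiplied by polynomials in $p$ and added. So they also hold for
\[
X(p)=(a\cdot p)\,b\wedge b'+(b\cdot p)\,b'\wedge a+(b'\cdot p)\,a\wedge b .
\]
As $X(p)p=0$, we obtain $X(p).M(p)=0$ almost everywhere. By linearity the exceptional set can be chosen independent of $a,b,b'$. The choice $a\cdot p=1$, $b,b'\in p^\perp$ proves the claim.

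Next we find $\kappa(p)\geq0$ such that, for all real vectors $w$ and all $F\in S$,
\begin{equation}\label{dom}
M(p)[w\otimes w]=\kappa(p)\,\pi(w,w)^2,\qquad M(p)[F]\leq c\,\kappa(p)\,Q(p,F),
\end{equation}
where $c$ depends only on $d$.

Let $p$ be timelike. Then $M(p)[F]$ and $Q(p,F)$ depend only on the projection of $F$ to $p^\perp\otimes p^\perp$. Rotations act transitively on the unit vectors $w\in p^\perp$, so $M(p)[w\otimes w]$ does not depend on such $w$. This is the first relation. The second follows by expanding the projection of $F$ in the tensors $w_i\otimes w_i$ and $(w_i+w_j)\otimes(w_i+w_j)$, where the $w_i$ are an orthonormal basis of $p^\perp$.

Let $p$ be lightlike. Choose a lightlike $p'$ with $p\cdot p'=1$ and an orthonormal basis $w_i$ of $\{p,p'\}^\perp$. The generator $N_i=w_i\wedge p$ acts by $p'\mapsto w_i$, $w_j\mapsto\delta_{ij}p$, $p\mapsto0$. On the Hilbert space $S/\ker M(p)$ it is both skew-adjoint and nilpotent, hence zero. So $\ker M(p)$ contains
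\[
N_i(p'\vee p')=2\,w_i\vee p'\qquad\text{and}\qquad N_i(p'\vee w_j)=w_i\vee w_j+\delta_{ij}\,p\vee p' .
\]
Together with the $p\vee w$ these tensors span the hyperplane $p_\mu p_\nu F^{\mu\nu}=0$. Thus $M(p)$ is a multiple of $Q(p,\cdot)$, and (\ref{dom}) holds.

Put $\tau=\kappa\tau_0$, so that $\sigma[w\otimes w]=\pi(w,w)^2\tau$ on $V_+$. Since $\pi(e_0,e_0)+\pi(e_1,e_1)\geq|p|^2/2$, these equations determine $\tau$. It follows that $\tau$ is Lorentz invariant, locally finite on $V_+$ and polynomially bounded on $|p|\geq1$. The orbits of $\Lo$ in $V_+$ are the mass shells, and every locally finite invariant measure has the form $\tau=\int d\rho(m)\,\Omega_m$ (cf.\ \cite[Section IX.8]{rs}). Evaluating $\tau$ on the set $\{p^2\leq m^2,\ 1\leq|\bp|\leq2\}$ gives the bound on $\rho$. The assertion now follows from (\ref{dom}).
\end{proof}

The measure $\rho$ may have an atom at $m=0$, as happens in the presence of a dilaton. For the usual test functions of a Lorentz charge, such an atom would contribute at exactly the order that has to vanish below. We therefore change the test function in a spacelike region, so that the atom does not contribute.

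Let $\xi(x)=Xx$ be the Killing field of a Lorentz generator $X$. Fix real functions $g\in C_c^\infty((-1,1))$ with $\int g=1$ and $\chi\in C_c^\infty(\{|\bx|<4\})$ with $\chi=1$ for $|\bx|\leq3$. Put
\[
F_0^{\mu\nu}=\tfrac12\,g(t)\chi(\bx)\,(e_0^\mu\xi^\nu+e_0^\nu\xi^\mu),\qquad Z=\{|t|<1,\ 2<|\bx|<4\}.
\]

\begin{lemma}\label{test}
There is a real symmetric test tensor $F$ such that $F-F_0$ has compact support in $Z$ and $p_\mu p_\nu\hat F^{\mu\nu}(p)=0$ whenever $p^2=0$.
\end{lemma}
\begin{proof}
Let $f=\partial_\mu\partial_\nu F_0^{\mu\nu}-\Box\,\eta_{\mu\nu}F_0^{\mu\nu}$. For $|\bx|<3$ Killing's equation gives
\[
F_0^{\mu\nu}=\tfrac12(\partial^\mu\psi^\nu+\partial^\nu\psi^\mu),\qquad\psi=\xi\int_{-\infty}^tg .
\]
There both terms of $f$ equal $\Box\,\partial_\mu\psi^\mu$. So $f$ has compact support in $Z$. Being a sum of second derivatives of test functions, it satisfies $\int f=\int x^\mu f=0$.

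On a connected open set, a test function of integral zero is the divergence of a test vector field. The set $Z$ is connected because $d\geq3$. Hence $f=\partial_\mu Y^\mu$ with $Y^\mu\in C_c^\infty(Z)$. As $\int Y^\mu=-\int x^\mu f=0$, we also have $Y^\mu=\partial_\nu G^{\mu\nu}$ with $G^{\mu\nu}\in C_c^\infty(Z)$. Symmetrizing $G$ preserves the equation $f=\partial_\mu\partial_\nu G^{\mu\nu}$. Now $F=F_0-G$ satisfies $\partial_\mu\partial_\nu F^{\mu\nu}=\Box\,\eta_{\mu\nu}F_0^{\mu\nu}$, and the Fourier transform of the right hand side vanishes for $p^2=0$.
\end{proof}

\begin{thm}\label{t2}
Let $\sigma$ be positive, conserved and Lorentz invariant, and let $F$ be as in Lemma \ref{test}. Then
\[
\lim_{R\to\infty}R^{d+2}\int_{V_+}(1+R|p|)^d\,d\sigma(p)[\hat F(Rp)]=0 .
\]
\end{thm}
\begin{proof}
Let $h(m)=\int(1+|p|)^dQ(p,\hat F(p))\,d\Omega_m(p)$. The form $Q$ has degree four in $p$, and the substitution $p\mapsto p/R$ turns $d\Omega_m$ into $R^{2-d}d\Omega_{Rm}$. By Lemma \ref{kl} the expression in question is therefore at most $c\int h(Rm)\,d\rho(m)$.

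Since $\hat F$ decreases rapidly and $1/|\bp|$ is locally integrable, $h(m)\leq c_N(1+m)^{-N}$ for every $N$. By Lemma \ref{test}, $h(0)=0$. Hence $h(Rm)\to0$ for every $m\geq0$, and dominated convergence applies.
\end{proof}

\section{Application to quantum fields}
\subsection{Fields and the stress tensor}
Let $\A$ be the polynomial $*$-algebra of a family of hermitian tensor fields, smeared with test functions of compact support. Let $\A(\lO)$ be the subalgebra belonging to a bounded region $\lO$. In a theory with fermions or gauge fields one takes the observable fields. The Poincar\'e group acts on $\A$ by automorphisms $\alpha$. A Killing field $\xi$ gives the derivation $\delta_\xi$ which acts on the fields as the Lie derivative.

A state $\omega$ is a normalized positive functional on $\A$ with tempered $n$-point functions. The relations below are understood to hold inside all its expectation values. Fields commute at spacelike distances. One of them is a symmetric tensor $T_{\mu\nu}$ with $\partial^\mu T_{\mu\nu}=0$ which generates the Poincar\'e transformations locally. This means that in every inertial frame, for all Killing fields $\xi$, all $A\in\A(\lO)$ and all $g\in C_c^\infty(\R)$,
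\begin{equation}\label{ward}
i\int g(t)\chi(\bx)\,\xi^\mu(x)\,[T_{0\mu}(x),A]\,dx=\Big(\int g\Big)\,\delta_\xi A .
\end{equation}
Here $\chi$ is any test function equal to one near all $\bx$ for which some point $(t,\bx)$ with $t\in\supp g$ is causally connected to $\overline{\lO}$. These relations hold for $\omega^\Lambda=\omega\circ\alpha_\Lambda$ whenever they hold for $\omega$.

\subsection{Conditions on states}
We now list the properties of states whose relations we are going to study. The first is homogeneity.
\begin{quote}
{\bf(H)} (Homogeneity): $\omega$ is invariant under space-time translations.
\end{quote}
For such a state we define the mean stress tensor and the commutator function by
\[
\theta_{\mu\nu}=\omega(T_{\mu\nu}(x)),\qquad C_{\mu\nu,\alpha\beta}(x-y)=\omega([T_{\mu\nu}(x),T_{\alpha\beta}(y)]).
\]
The commutator function of $\omega^\Lambda$ is $C^\Lambda$. The next condition distinguishes vacua, and framids, from ordinary matter.
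\begin{quote}
{\bf(E)} (Emptiness): $\theta_{\mu\nu}$ is a multiple of $\eta_{\mu\nu}$.
\end{quote}

For a future directed timelike vector $v$ let $b_v(A,A')=i\,\omega([\delta_vA,A'])$. An observer of velocity $v$ who applies the operation $e^{i\varepsilon A}$ supplies, to second order, the energy $\frac12\varepsilon^2b_v(A,A)$. So the following condition is the second order part of passivity \cite{pw}, imposed for all inertial observers as in \cite{ku}.
\begin{quote}
{\bf(P)} (Passivity): $b_v(A,A)\geq0$ for all $A=A^*\in\A$ and all future directed timelike $v$.
\end{quote}
In the GNS representation, with cyclic vector $\Omega$ and momentum operator $P$, one has $b_v(A,A)=2(A\Omega,v\cdot P\,A\Omega)$. Thus the spectrum condition implies (P).

One can also obtain (P) from a condition on the energy density seen by a single observer. Let $A=A^*\in\A(\lO)$. Take $\ell$ so large that the translates of $\lO$ by the spatial lattice $\ell\Z^{d-1}$ are mutually spacelike, and write $A_y=\alpha_yA$. By locality $D=i\sum_y[A_y,\cdot\,]$ is a finite sum on each element of $\A$. To second order, the periodic operation $\prod_ye^{i\varepsilon A_y}$ changes $\omega$ into $\omega_\varepsilon=\omega\circ(1+\varepsilon D+\frac12\varepsilon^2D^2)$. The mean energy density is then $\ell^{1-d}\omega_\varepsilon(T_{00}(f))$. Here $f=g(t)\chi(\bx)$ is a test function such that $\int g=1$ and the lattice translates of $\chi$ add up to one.
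\begin{quote}
{\bf(S)} (Stability): No periodic operation, applied to any $\omega^\Lambda$, leads for small $\varepsilon$ to a mean energy density below $\theta_{00}$.
\end{quote}

\begin{lemma}\label{stab}
If {\rm(H)} and {\rm(E)} hold, then {\rm(S)} and {\rm(P)} are equivalent.
\end{lemma}
\begin{proof}
Write $\delta=\delta_{e_0}$ and $T_z=\alpha_zT_{00}(f)$. By (\ref{ward}), $\sum_z[A,T_z]=i\delta A$. Translation invariance and locality give
\begin{align*}
\omega(DT_0)&=i\sum_z\omega([A,T_z])=-\omega(\delta A)=0,\\
\omega(D^2T_0)&=-\sum_{y,z}\omega([A_y,[A,T_z]])=-i\,\omega([A,\delta A])=b_{e_0}(A,A).
\end{align*}
We apply this to $\omega^\Lambda$, which by (E) has the same energy density as $\omega$. After the operation its mean energy density is
\[
\theta_{00}+\tfrac12\varepsilon^2\ell^{1-d}\,b_{\Lambda e_0}(\alpha_\Lambda A,\alpha_\Lambda A).
\]
Every future directed timelike vector is a positive multiple of some $\Lambda e_0$, and the lemma follows.
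\end{proof}

Finally, a spontaneous breakdown should leave the strongest short distance singularities untouched. We require this for the stress tensor only, and discuss the condition in section \ref{ex}.
\begin{quote}
{\bf(SD)} (Short distances): For each $\Lambda\in\Lo$ one has $\lambda^{d+2}(C^\Lambda-C)(\lambda x)\to0$ in $\mathcal{D}'(\R^d)$ as $\lambda\downarrow0$.
\end{quote}
No uniformity in $\Lambda$ is assumed.

\subsection{Commutator functions}
Let $\Phi_a(x)$ be a finite list of fields, consisting of components of $T$ and of fields $A(x)=\alpha_xA$ with $A=A^*\in\A$. Put
\[
\omega([\Phi_a(x),\Phi_b(y)])=C_{ab}(x-y),\qquad C_{ab}(x)=\int e^{-ip\cdot x}d\sigma_{ab}(p).
\]
At first $\sigma_{ab}$ is only a tempered distribution.

\begin{lemma}\label{meas}
Assume {\rm(H)} and {\rm(P)}. Then $(\sigma_{ab})$ is a matrix of tempered measures concentrated on $V_+\cup V_-$. It is positive semidefinite on $V_+$ and negative semidefinite on $V_-$. For $A=A^*\in\A$ and all $r>0$,
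\begin{equation}\label{ir}
|\sigma_{AA}|(\{|p|\leq r\})\leq c_A\,r^{d-2}.
\end{equation}
\end{lemma}
\begin{proof}
By (H) the bilinear form $b_v$ is symmetric. So (P) gives $b_v(A^*,A)\geq0$ for all $A\in\A$. Taking $A=\sum_a\Phi_a(f^a)$, we see that $i\,v^\mu\partial_\mu C_{ab}$ is of positive type. For the fields $A(x)$ the smearing is obtained as a limit of Riemann sums. By the Bochner-Schwartz theorem, $(v\cdot p)\sigma$ is a positive semidefinite matrix of tempered measures.

It follows that $\sigma$ is a measure away from the origin, with the stated signs on $V_\pm$. It vanishes at spacelike $p$, where $v\cdot p$ takes both signs as $v$ varies.

It remains to examine the origin. Smearing $T$ with a real test function of integral one multiplies $\sigma$ by smooth functions which equal one at $p=0$. So we may assume that all fields in the list have the form $A(x)$. Then $C$ is smooth and $\nu=p^0\sigma$ is a finite measure. By locality
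\[
i\partial_0C_{aa}(0,\bx)=\int e^{i\bp\bx}\,d\nu_{aa}(p)
\]
has compact support. Hence the image of $\tr\nu$ under $p\mapsto\bp$ has a bounded density. In particular $\tr\nu(\{|p|\leq r\})\leq c\,r^{d-1}$. On $V_\pm$ we have $|p^0|\geq|p|/\sqrt2$. Summing over dyadic shells and using $d\geq3$, we find that $\sigma'=\nu/p^0$ is a finite measure on $V_+\cup V_-$ which satisfies (\ref{ir}).

The distribution $\sigma-\sigma'$ is supported at the origin, so $C(x)-\int e^{-ip\cdot x}d\sigma'$ is a polynomial. For fixed $t$ both terms tend to zero as $\bx\to\infty$, the first by locality and the second by the Riemann-Lebesgue lemma. Thus the polynomial is zero and $\sigma=\sigma'$.
\end{proof}

In particular the commutator function of $T$ is the kernel of a positive, conserved spectral tensor. We denote it by $\sigma_T$.

\begin{lemma}\label{sum}
If {\rm(H)} and {\rm(E)} hold, then every $C^\Lambda$ satisfies {\rm(\ref{sr})}.
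\end{lemma}
\begin{proof}
The assumptions pass to $\omega^\Lambda$, so it suffices to treat $C$. By (E), $\omega(\delta_\xi T_{\alpha\beta}(f))=0$ for all Killing fields $\xi$. We use (\ref{ward}), first for the translations and then for the boosts $\xi=x^je_0+te_j$, and let $f$ tend to the delta function. For all $g\in C_c^\infty(\R)$ this gives
\begin{equation}\label{mom}
\int g(t)\,C_{0\mu,\alpha\beta}(x)\,dx=0,\qquad\int g(t)\,x^j\,C_{00,\alpha\beta}(x)\,dx=0 .
\end{equation}
In the second equation the contribution of $te_j$ has been removed by the first. This proves (\ref{sr}) for polynomials of degree at most one.

For degree two, conservation gives
\[
\int g'(t)\,x^jx^k\,C_{00,00}\,dx=\int g(t)\,\big(x^jC_{0k,00}+x^kC_{0j,00}\big)\,dx .
\]
The right hand side vanishes by (\ref{mom}), because $C_{0k,00}(x)=-C_{00,0k}(-x)$. Finally, if $g$ is even and $q$ is homogeneous of degree three, then $g'(t)q(\bx)$ is even under $x\mapsto-x$, whereas $C_{00,00}$ is odd.
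\end{proof}

\subsection{Invariance}
We can now prove the main result. Its last step follows the pattern of the rigorous proofs of Goldstone's theorem \cite{krs,es}, with the test functions of Lemma \ref{test}.

\begin{thm}\label{main}
Let $d\geq3$ and let $\omega$ satisfy {\rm(H)} and {\rm(P)}. The following statements are equivalent:
\begin{enumerate}
\item $\omega$ satisfies {\rm(E)} and {\rm(SD)};
\item $\sup_\Lambda\|\sigma_T^\Lambda(\Delta)\|<\infty$ for every bounded Borel set $\Delta$;
\item the commutator function of the stress tensor is Lorentz invariant;
\item $\omega$ is invariant under the proper orthochronous Poincar\'e group on all of $\A$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (d) implies the other statements. By Lemmas \ref{meas} and \ref{sum} and Theorem \ref{t1}, each of (a) and (b) implies (c).

Assume (c). Let $A=A^*\in\A(\lO)$, let $\xi$ be the Killing field of a Lorentz generator, and let $F$ be the test tensor of Lemma \ref{test}. Put $F_R(x)=F(x/R)$. Since $\xi$ is linear, $F_0(x/R)$ is the test tensor occurring in (\ref{ward}) for the functions $R^{-1}g(t/R)$ and $\chi(\bx/R)$. These functions are admissible for large $R$. The remainder $F_R(x)-F_0(x/R)$ is supported in $RZ$, which for large $R$ is spacelike to $\lO$. Hence
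\[
\omega(\delta_\xi A)=i\,\omega([T(F_R),A])=iR^d\int\overline{\hat F^{\mu\nu}(Rp)}\;d\sigma_{\mu\nu,A}(p).
\]
The fields are hermitian and $F$ is real, so the contributions of $V_+$ and $V_-$ have the same modulus. We apply Lemma \ref{meas} to the list formed by $T$ and $A$. The Cauchy-Schwarz inequality gives
\[
|\omega(\delta_\xi A)|^2\leq4R^{2d}\int_{V_+}(1+R|p|)^d\,d\sigma_T(p)[\hat F(Rp)]\;\int_{V_+}\frac{d\sigma_{AA}(p)}{(1+R|p|)^d}.
\]
The first integral is $o(R^{-d-2})$ by Theorem \ref{t2}. By (\ref{ir}) the second is at most
\[
c\sum_{j\geq0}2^{-jd}(2^j/R)^{d-2}\leq c\,R^{2-d}.
\]
Letting $R\to\infty$ we obtain $\omega(\delta_\xi A)=0$. By linearity this holds for all $A\in\A$. So $\omega$ is invariant under every one-parameter subgroup of $\Lo$, which together with (H) is (d).
\end{proof}

The invariance of the vacuum can therefore be deduced from the other Wightman axioms in the following sense.

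\begin{cor}
Let $\omega$ be translation invariant and satisfy the spectrum condition, {\rm(E)} and {\rm(SD)}. Then its GNS space carries a continuous unitary representation of the proper orthochronous Poincar\'e group which implements $\alpha$ and fixes $\Omega$.
\end{cor}
\begin{proof}
The spectrum condition gives (P), so $\omega$ is invariant. Set $U(a,\Lambda)A\Omega=\alpha_{(a,\Lambda)}(A)\Omega$.
\end{proof}

\subsection{Framids and crystals}
The framids of \cite{nppr}, of type I as well as of type II, are states which satisfy (H) and (E) and are not invariant under boosts. Lemma \ref{stab} and Theorem \ref{main} give the following statement about them.

\begin{thm}\label{framid}
In $d\geq3$ dimensions every state with the properties {\rm(H)}, {\rm(E)}, {\rm(S)} and {\rm(SD)} is Lorentz invariant. In particular there is no stable framid satisfying {\rm(SD)}.
\end{thm}

Rotation invariance was not assumed. So the theorem excludes spacelike and lightlike condensates as well, and every other pattern of Lorentz breaking. It also applies to states which are homogeneous only on average.

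\begin{cor}
Let $\omega$ be invariant under a closed group $\Gamma$ of translations with $\R^d/\Gamma$ compact. Suppose that the average $\bar\omega$ of its translates satisfies {\rm(E)}, {\rm(S)} and {\rm(SD)}. Then $\omega=\bar\omega$, and this state is Poincar\'e invariant.
\end{cor}
\begin{proof}
By Theorem \ref{framid} the GNS space of $\bar\omega$ carries a continuous unitary representation $U$ of the Poincar\'e group. It contains no eigenvector $\Psi$ of momentum $p\neq0$. Indeed $U(\Lambda)\Psi$ would be orthogonal to $\Psi$ whenever $\Lambda p\neq p$, which contradicts continuity.

For $A\in\A$ consider the periodic function $f(x)=\omega(\alpha_xA)$. The kernel
\[
\omega(\alpha_x(A)^*\alpha_y(A))-\overline{f(x)}f(y)
\]
is positive definite. Averaging it, we find that the spectral measure of $A\Omega$ has mass at least $|f_p|^2$ at $p$, where $f_p$ is the coefficient of $e^{ip\cdot x}$ in $f$. Hence $f_p=0$ for $p\neq0$, and $f$ is constant.
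\end{proof}

\subsection{An example and the short distance condition}\label{ex}
Condition (E) cannot be omitted. Consider the algebra generated by the gradient $j_\mu=\partial_\mu\phi$ of a free massless scalar field and by its canonical stress tensor. Compose the Fock vacuum with the shift $\phi\mapsto\phi+a\cdot x$, $a\neq0$, which acts by $j_\mu\mapsto j_\mu+a_\mu$ and
\[
T_{\mu\nu}\mapsto T_{\mu\nu}+a_\mu j_\nu+a_\nu j_\mu-\eta_{\mu\nu}\,a\cdot j+a_\mu a_\nu-\tfrac12\eta_{\mu\nu}a^2 .
\]
The resulting state satisfies (H) and the spectrum condition, and it is not Lorentz invariant. The difference $C^\Lambda-C$ is a combination of second derivatives of the massless commutator function. It is homogeneous of degree $-d$, so (SD) holds with two powers to spare. In agreement with Theorem \ref{main}, (E) fails.

The reason for expecting (SD) in interacting theories is the following heuristic argument, which plays no role in the proofs. Suppose that the product of two stress tensors has an operator product expansion governed by a unitary conformal fixed point. The coefficients do not depend on the state, so scalar fields cancel in $C^\Lambda-C$. A tensor field of dimension $\gamma$ contributes at the order $\lambda^{\gamma-2d}$, up to logarithms. Thus (SD) holds if the non-scalar fields in the expansion have $\gamma>d-2$. By the unitarity bounds \cite{ma,mi}, non-scalar tensor fields have $\gamma\geq3/2$ for $d=3$. For $d=4$ they have $\gamma\geq2$, with equality only for the gradient of a free scalar and for a free field strength. These two do not occur in the expansion at the fixed point, since the stress tensor is even in them.

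Statement (b) of Theorem \ref{main} offers a second route, which needs neither (E) nor (SD). If the spectrum condition holds, then $\sigma_T$ agrees on $V_+$ with the spectral measure of the two-point function of $T$. So (b) follows from energy bounds $\|(1+P^0)^{-n}T(F)\Omega\|\leq c_F$, provided that they hold with the same constants in the representations of all the states $\omega^\Lambda$.

\section{Conclusion}
For homogeneous states which are passive for all inertial observers, the commutator function of the stress tensor decides whether the whole state is Lorentz invariant. Under (SD) the mean stress tensor alone decides it. This answers the question of \cite{nppr} for stable states: a framid either does not minimize the energy density, or its preferred frame shows up in the stress tensor commutator at short distances, in a singularity which is not $o(|x|^{-d-2})$.

Two questions remain. We do not know whether (SD) can be dropped. We have also not excluded framids which violate (S) and yet have positive energy for one particular observer. To do so along the present lines one would have to prepare large regions of the state $\omega^\Lambda$ inside $\omega$, at a cost in energy which is small compared with their volume.

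\end{document}
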